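# Convergence Rate of Distributed Optimization over Networks with Randomly Partitioned Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, on every connected network and up to subpolynomial factors, how many communication rounds are needed to minimize an average of smooth convex losses dealt to the agents at random. With $m$ losses per agent and condition number $\kappa$, the answer at polynomially small accuracy is $D+\Lambda\sqrt{\kappa/m}$. Here $D$ is the diameter and $\Lambda$ depends only on the volumes of balls in the graph. The algebraic connectivity plays no role. If balls grow at least quadratically, then $\Lambda=O(1)$ and the network enters only additively. On a planar grid with one function per agent, the classical bound $\sqrt{n\kappa}$ becomes $\sqrt n+\sqrt\kappa$. For independent Lipschitz losses, we give a dimension-free one-pass method, based on momentum at all dyadic time scales. On the planar grid it reaches the optimal statistical error in the time needed to cross the grid, up to logarithmic factors.

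## I. Introduction

### A. Motivation

A data set too large for one machine is usually shuffled and divided among several. With $n$ agents holding $m$ data points each, empirical risk minimization takes the form

$$\min_{x\in\mathbb R^d}F(x)=\frac1n\sum_{i=1}^nf_i(x)=\frac1N\sum_{a=1}^N\ell_a(x),\qquad N=nm,\tag{1}$$

where $f_i$ is the average of the losses $\ell_a$ stored by agent $i$. The agents exchange messages along the edges of a graph, and we want to know how much the graph slows them down.

Makhdoumi and Ozdaglar [1] studied this question for distributed ADMM. They obtained an $O(1/T)$ rate for convex functions and an $O(\sqrt\kappa\log(1/\epsilon))$ iteration bound for smooth strongly convex functions. Each is multiplied by a factor involving the degrees and the algebraic connectivity.

Later work showed that a multiplicative network factor is necessary when an adversary decides which agent holds which function. Shuffled or independently sampled data are not placed by an adversary. We show that the effect of the network is then governed by a different quantity.

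### B. Related Works and Contributions

Let $\chi$ be the condition number of the gossip matrix. For arbitrary placement, the optimal number of gossip rounds is $\Theta(\sqrt{\kappa\chi}\log(1/\epsilon))$ in the smooth strongly convex case [2], [4], and of order $\sqrt\chi/\epsilon$ in the Lipschitz case [3]. Aggregation over a spanning tree replaces $\sqrt\chi$ by $D$. The lower bounds, including recent ones [6], [7], put two halves of a hard function on distant sets of agents.

Arjevani and Shamir [5] pointed out that their lower bounds do not cover randomly partitioned data. For a star network with additional sampled data, Lee et al. [8] obtained $\tilde O(1+\sqrt{\kappa/m})$ rounds and a corresponding lower bound. Jin et al. [9] showed how such methods can reuse their samples. Running these methods over a spanning tree multiplies their cost by $D$, and decentralized methods that exploit statistical similarity pay a factor $\sqrt\chi$ [10]. The additive bound $\kappa+\chi$ of [11] is never smaller than $\sqrt{\kappa\chi}$. The papers [12]–[14] identify regimes in which topology matters little for unaccelerated gradient methods.

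We introduce two volume growth parameters $\Lambda_{\min}\le\Lambda_{\max}$ and prove three results.

1. For independent Lipschitz losses, the excess risk after $t$ rounds is $\tilde O(\Lambda_{\max}/(t\sqrt m))$, down to the statistical limit (Theorem 1).
2. For a single random partition of arbitrary smooth convex losses, about $(D+\Lambda_{\min}\sqrt{\kappa/m})\log(1/\epsilon)$ rounds suffice (Theorem 2).
3. On every graph, $\tilde\Omega(D+\Lambda_{\min}\sqrt{\kappa/m})$ rounds are necessary. This holds for randomized algorithms with proximal oracles and unlimited message size (Theorem 3).

To our knowledge, this is the first characterization for randomly partitioned data on general networks.

Several ingredients come from earlier work. Algorithm 1 uses a nested gradient estimator as in [15], [16], and optimistic online-to-batch acceleration [17], [18]. Its new feature is momentum at all scales, which allows most batches to be very small. Algorithm 2 combines the subsampled step of [19], accelerated proximal iterations [20], a stability argument [21], and the noise injection of [9]. These are nested in the manner of recursive preconditioning [22], with each level placed at its own distance from a root. The lower bound uses the random rotations of [23] and extends the rarely held functions of [8] to many scales at once.

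### C. Outline

Section II gives the model and the algorithms, and Section III collects four lemmas. Sections IV and V state the sub-linear and linear rates. Section VI gives the lower bound and examples, and Section VII concludes. The proofs are in the appendix.

## II. Framework

### A. Problem Formulation

Let $G=(V,E)$ be a connected graph with $n\ge2$ agents and diameter $D$. Each agent has $m$ *slots*, and each slot stores one convex loss. The agents know $G$ and the problem constants, and they share random bits.

In one round, an agent may send one vector in $\mathbb R^d$ to each neighbor. Between rounds, it may call an oracle for the value, gradient or proximal point of any nonnegative combination of its own losses. Logarithms are binary, and $c,C$ denote positive absolute constants.

**Assumption 1 (Random Partition).** The list $\ell_1,\dots,\ell_N$ is arbitrary. It is assigned to the slots by a uniformly random bijection.

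Independent, identically distributed losses satisfy this assumption after conditioning on the unordered sample.

**Definition 1 (Growth Parameters).** Let $r_k(v)$ be the distance from $v$ to its $k$-th nearest agent, with $r_1(v)=0$. Define

$$\Lambda(v)=\max_{k\le n}\frac{r_k(v)}{\sqrt k},\qquad \Lambda_{\min}=\min_v\Lambda(v),\qquad\Lambda_{\max}=\max_v\Lambda(v).$$

Since $r_k(v)\le\min\{k,D\}$ and $D\le2r_n(v)$, we have

$$\Lambda_{\max}\le\sqrt D,\qquad D\le2\Lambda_{\min}\sqrt n.\tag{2}$$

### B. Multiscale Momentum

The first algorithm minimizes $\mathcal F=\mathbb E\ell$ using independent copies of a random convex $L$-smooth function $\ell$.

Let $T=2^J$ with $J\ge1$. For $1\le t\le T$, let $h(t)$ be the largest power of two dividing $t$, and let $p(t)=t-h(t)$. Put $h(0)=T$. Define

$$w_{t-1,t}=T+t-1,\qquad w_{t-2^i,t}=T/J\quad\text{for }2\le2^i\le h(t),$$

and let all other weights $w_{st}$ be zero.

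**Algorithm 1**

- **Initialization:** a point $x_0$, an estimate $g_0$ of $\nabla\mathcal F(x_0)$, and $\eta=T/(15J^3L)$.
- **Algorithm:** for $t=1,\dots,T$:
  1. Let $z_t=x_0-\eta u_t$, where
  $$u_t=Jg_{t-1}+\sum_{i=1}^J\ \sum_{2^i\lfloor(t-1)/2^i\rfloor<r<t}g_r.$$
  2. Let $x_t=(z_t+\sum_sw_{st}x_s)/(1+\sum_sw_{st})$.
  3. If $t<T$, take a batch $S_t$ of $h(t)^2$ fresh losses and let
  $$g_t=g_{p(t)}+\frac1{h(t)^2}\sum_{\ell\in S_t}\big(\nabla\ell(x_t)-\nabla\ell(x_{p(t)})\big).$$
- **Output:** $x_T$.

The batch sizes are $1,4,1,16,1,4,1,64,\dots$ On a planar grid, collecting a batch takes time proportional to the square root of its size. The average of these square roots is only $O(J)$.

### C. Nested Neighborhoods

The second algorithm solves (1). Its parameters are integers $H,K$, sizes $s_1\ge\dots\ge s_H$, penalties $\lambda_1\le\dots\le\lambda_H$, and a noise level $\sigma(\cdot)$. Their values and the iteration counts are fixed in Appendix G. For a list $S$ of indices, $F_S$ denotes the average of the corresponding losses.

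**Algorithm 2**

- **Initialization:** Draw a $K$-ary tree of lists of depth $H$. Its root is $(1,\dots,N)$, and each list at depth $i$ consists of $s_i$ independent uniform draws from its parent. Let $W_i$ be the set of indices occurring at depth $i$, so that $W_0\supseteq\dots\supseteq W_H$. Choose an agent $o$ with $\Lambda(o)=\Lambda_{\min}$. Identify indices with slots so that each $W_i$ becomes the $|W_i|$ slots nearest to $o$. No data are moved.
- **Algorithm:** For a list $S$ at depth $i$ and a quadratic $q$, the routine $\mathrm{Solve}(S,q,x_0)$ minimizes $\Phi=F_S+q$ starting from $x_0$. If $i=H$, it runs Nesterov's method on $\Phi$. Otherwise it runs Nesterov's method on the envelope $y\mapsto\min_x\{\Phi(x)+\frac{\lambda_{i+1}}2\|x-y\|^2\}$ and answers a gradient request at $y$ as follows.
  1. If $\nabla\Phi(y)=0$, answer $0$. Otherwise let $x=y$ and $q'=q+\frac{\lambda_{i+1}}2\|\cdot-y\|^2$.
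  2. For the children $S_1,\dots,S_K$ of $S$ in turn, replace $x$ by
  $$\mathrm{Solve}\big(S_k,\ q'+\langle\nabla F_S(x)-\nabla F_{S_k}(x),\cdot\rangle,\ x\big).$$
  3. Answer $\lambda_{i+1}(y-x-\sigma(y)Z)$, where $Z$ is a fresh standard Gaussian vector.
- **Output:** Agent $o$ computes $\mathrm{Solve}((1,\dots,N),0,0)$ and broadcasts the result.

Agent $o$ obtains each gradient by a broadcast and a summation along a shortest path tree. It consults nearby agents often and distant agents rarely.

## III. Preliminary Results

The first lemma turns volume growth into a route through the data.

**Lemma 1.** The slots have a cyclic order with the following property. For every $b<N$, the owners of $b+1$ consecutive slots, starting at a uniformly random position, have expected diameter at most $46\Lambda_{\max}\sqrt{b/m}$ in $G$.

The next two lemmas describe the inner and outer iterations of Algorithm 2.

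**Lemma 2.** Let the losses be convex and $L$-smooth, and let $\Psi=F_S+q$ with $\nabla^2q=\alpha I\succ0$. Let $S'$ consist of $s\ge16L/\alpha$ independent uniform draws from $S$. For a fixed $x$, let $x^+$ minimize $F_{S'}+q+\langle\nabla F_S(x)-\nabla F_{S'}(x),\cdot\rangle$. Then

$$\mathbb E\Psi(x^+)-\Psi^*\le\tfrac15(\Psi(x)-\Psi^*).$$

**Lemma 3.** Let $f$ be $\beta$-smooth and $\beta/\rho$-strongly convex. If every gradient has relative error at most $1/(6\rho)$, then $I$ steps of Nesterov's method give

$$\|x_I-x^*\|\le\sqrt{2\rho}\,e^{-I/(4\sqrt\rho)}\|x_0-x^*\|.$$

The last lemma is a Gaussian version of the reuse principle of [9].

**Lemma 4.** Let $A(y,\omega)$ be a routine that uses a persistent random object $\omega$ and fresh coins on each call. Let $P$ and $\sigma\ge0$ be deterministic functions such that, for each fixed $y$,

$$\Pr\{\|A(y,\omega)-P(y)\|>\gamma\sigma(y)\}\le\gamma'.$$

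Suppose a procedure makes $I$ adaptive queries and sees $\omega$ only through the answers $A(y,\omega)+\sigma(y)Z$. Then its transcript is within total variation distance $I(\gamma+\gamma')$ of the transcript obtained from the answers $P(y)+\sigma(y)Z$.

## IV. Sub-linear Rate of Convergence

The small batches of Algorithm 1 are enough to retain acceleration.

**Proposition 1.** Let $x^*$ minimize $\mathcal F$. Suppose $g_0$ is unbiased, independent of the batches, and has mean squared error at most $v$. Then

$$\mathbb E\mathcal F(x_T)-\mathcal F^*\le\frac23(\mathcal F(x_0)-\mathcal F^*)+\frac{5J^3L\|x_0-x^*\|^2}{2T^2}+\frac{T^2v}{7L}.$$

We apply this to losses that need not be differentiable, such as the hinge loss.

**Assumption 2 (Independent Lipschitz Losses).** The slots hold independent copies of a random convex function $\ell$, whose Lipschitz constant has second moment at most $U^2$. The risk $\mathcal F=\mathbb E\ell$ is finite.

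**Theorem 1.** Suppose Assumption 2 holds. Let $R>0$, $J\ge1$ and $T=2^J$, with $12JT^2\le N$. In $O(\Lambda_{\max}J^3T/\sqrt m)$ rounds, one agent can compute $\hat x$ such that

$$\mathbb E\mathcal F(\hat x)-\min_{\|x\|\le R}\mathcal F(x)\le\frac{18URJ^{3/2}}T.$$

**Remark 1.** The bound does not involve $d$, and each loss receives at most two oracle calls. The largest admissible $T$ gives the minimax risk $\tilde O(UR/\sqrt N)$ in $\tilde O(\Lambda_{\max}\sqrt n)$ rounds. On the planar grid this is $\tilde O(D)$, for every $m$.

## V. Linear Rate of Convergence

We now return to (1), with no restriction on the accuracy.

**Assumption 3 (Smoothness and Strong Convexity).** Each $\ell_a$ is convex and $L$-smooth, and $F$ is $\nu$-strongly convex. We write $\kappa=L/\nu$.

A point $x$ is an *$\epsilon$-solution* if $F(x)-F^*\le\epsilon(F(0)-F^*)$.

**Theorem 2.** Suppose Assumptions 1 and 3 hold. Let $\epsilon,\delta\in(0,1)$ and $\Gamma=\log(4dN\kappa\log(2/\epsilon)/\delta)$.

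(a) For every integer $1\le H\le\log(2n)$, Algorithm 2 gives all agents an $\epsilon$-solution with probability at least $1-\delta$ within

$$\Gamma^{CH}n^{1/(2H)}\Big(D+\Lambda_{\min}\sqrt{\kappa/m}\Big)\log\frac2\epsilon\quad\text{rounds.}$$

(b) If each agent also stores $m$ independent uniform draws from the data set, the same guarantee is achievable within

$$\Gamma^{C}\Big(D+\Lambda_{\max}\sqrt{\kappa/m}\Big)\log\frac2\epsilon\quad\text{rounds.}$$

**Remark 2.** With $H=\lceil\sqrt{\log n/\log\Gamma}\,\rceil$, the leading factor in (a) is $\Gamma^{O(1)}2^{O(\sqrt{\log n\log\Gamma})}$. This is $n^{o(1)}$ whenever $\Gamma$ is polylogarithmic in $n$. Part (a) needs no copies of the data, no similarity between losses, and no continuity of Hessians. For $m=1$, it applies to any $n$ local functions placed on the graph in random order.

## VI. Network Effects

### A. Lower Bound

The following theorem allows messages of any size, and it covers proximal methods such as ADMM.

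**Theorem 3.** Fix $G$ and $m$, and consider any randomized algorithm making at most $Q$ oracle calls in total.

(a) Let $\epsilon\le1/(40N^2)$ and $d\ge(N\kappa)^C\log(2Q)$. Suppose that, for every list of losses under Assumptions 1 and 3, all agents output an $\epsilon$-solution with probability at least $2/3$. Then the number of rounds is at least

$$\frac{c}{\log^2(n\kappa)}\Big(D+\Lambda_{\min}\sqrt{\kappa/m}\Big).$$

(b) Let $n\ge4$, $\epsilon\le UR$ and $d\ge(NUR/\epsilon)^C\log(2Q)$. Suppose that, for every distribution in Assumption 2, a designated agent attains expected excess risk at most $\epsilon$ relative to the ball of radius $R$. Then the number of rounds is at least

$$\left\lfloor\frac{cUR}{\epsilon\sqrt m\,\log(nUR/\epsilon)}\right\rfloor.$$

Part (a) matches Theorem 2(a) on every graph at polynomially small accuracy, up to the factor in Remark 2. Part (b) shows that Theorem 1 is optimal up to logarithms whenever $\Lambda_{\max}$ is bounded. Even a complete graph is then no faster, apart from logarithmic factors.

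### B. Quadratic Growth Is the Threshold

We have $\Lambda(v)=O(1)$ exactly when the balls around $v$ contain $\Omega(r^2)$ agents at radius $r$, until they exhaust the graph. Up to subpolynomial factors, the existence of one such agent is necessary and sufficient for the coefficient of $\sqrt{\kappa/m}$ to be independent of the network size.

**Example 1.** The table takes $m=1$ and omits constants and lower-order factors.

| Network | $\Lambda_{\min}$ | Classical bound $D\sqrt\kappa$ | Random placement |
|---|---|---|---|
| Path or cycle | $\sqrt n$ | $n\sqrt\kappa$ | $n+\sqrt{n\kappa}$ |
| Strip of width $w\le\sqrt n$ | $\sqrt n/w$ | $n\sqrt\kappa/w$ | $(n+\sqrt{n\kappa})/w$ |
| Planar grid | $1$ | $\sqrt{n\kappa}$ | $\sqrt n+\sqrt\kappa$ |
| Cubic grid | $1$ | $n^{1/3}\sqrt\kappa$ | $n^{1/3}+\sqrt\kappa$ |

In all four cases, $\Lambda_{\max}$ has the same order as $\Lambda_{\min}$.

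**Example 2.** Delete from the planar grid all horizontal edges outside the bottom row. The algebraic connectivity falls from order $n^{-1}$ to $O(n^{-3/2})$. Distances from a bottom corner do not change, so the order of $D+\Lambda_{\min}\sqrt{\kappa/m}$ does not change either.

## VII. Conclusion

For randomly partitioned data, the round complexity of distributed convex optimization is controlled by the diameter and by volume growth. Networks with at least quadratic growth impose only an additive cost.

Some gaps remain. With a single copy of the data, our bounds differ by a subpolynomial factor, and the lower bound does not capture the dependence on $\log(1/\epsilon)$. Our algorithms also route messages using knowledge of the graph. We do not know whether a gossip method or a variant of ADMM attains the same rates.

## Appendix

For a convex $L$-smooth function $f$, we use the standard inequality

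$$\|\nabla f(x)-\nabla f(y)\|^2\le2L\big(f(y)-f(x)-\langle\nabla f(x),y-x\rangle\big).\tag{3}$$

If $f$ has a minimizer, then $\|\nabla f\|^2\le2L(f-f^*)$. Consequently $\sqrt{f-f^*}$ is $\sqrt{L/2}$-Lipschitz.

### A. Proof of Lemma 1

Write $\Lambda=\Lambda_{\max}$. Let $X_0=V$, and let $X_j$ be a maximal subset of $X_{j-1}$ with pairwise distances at least $2^j$. Assign each point of $X_{j-1}$ a nearest point of $X_j$ as its parent. The descendants of a point of $X_j$ form a cell of diameter less than $2^{j+2}$. Order the slots so that every cell is an arc.

Suppose $|X_j|\ge2$. The open balls of radius $2^{j-1}$ around its points are disjoint. If one of them has $k$ agents, then $k<n$ and $2^{j-1}\le r_{k+1}\le\Lambda\sqrt{2k}$. Hence $|X_j|\le8n\Lambda^2/4^j$.

The random arc therefore crosses a boundary between level-$j$ cells with probability at most $8\Lambda^2b/(m4^j)$. Its diameter $\Delta$ satisfies

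$$\Pr\{\Delta\ge r\}\le512\Lambda^2b/(mr^2)\qquad(r>0).$$

For $r<4$ this follows from $j=0$. Otherwise choose $j$ with $2^{j+2}\le r<2^{j+3}$. Integration gives $\mathbb E\Delta\le2\sqrt{512}\,\Lambda\sqrt{b/m}$. ∎

### B. Proof of Lemma 2

Let $x^*$ minimize $\Psi$, let $\Delta=\Psi(x)-\Psi^*$, and define

$$\phi_a(z)=\ell_a(z)-\ell_a(x^*)-\langle\nabla\ell_a(x^*),z-x^*\rangle.$$

Let $\bar\phi$ and $\hat\phi$ be the averages over $S$ and $S'$. Then $\Psi(z)-\Psi^*=\bar\phi(z)+\frac\alpha2\|z-x^*\|^2$, and $x^+$ minimizes

$$\hat\phi(z)+\tfrac\alpha2\|z-x^*\|^2-\langle\xi,z-x^*\rangle,\qquad\xi=\nabla\hat\phi(x)-\nabla\bar\phi(x).$$

This function is $\alpha$-strongly convex and vanishes at $x^*$. Thus $\hat\phi(x^+)+\alpha\|x^+-x^*\|^2\le\langle\xi,x^+-x^*\rangle$. Since $\mathbb E\|\xi\|^2\le2L\Delta/s$, Young's inequality gives

$$\hat e+\tfrac\alpha2\mathbb E\|x^+-x^*\|^2\le\Delta/16,\qquad\hat e:=\mathbb E\hat\phi(x^+).\tag{4}$$

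Let $e=\mathbb E\bar\phi(x^+)$. Replace the first draw $a$ by an independent draw $a'$, and call the new minimizer $x'$. Strong convexity gives

$$\alpha s\|x'-x^+\|\le\|\nabla\phi_{a'}(x^+)-\nabla\phi_a(x^+)-\nabla\phi_{a'}(x)+\nabla\phi_a(x)\|.$$

Squaring and using (3), we get $L\,\mathbb E\|x'-x^+\|^2\le(e+\hat e+2\Delta)/32$. The point $x'$ is independent of $a$, so

$$e=\mathbb E\phi_a(x')\le2\hat e+L\,\mathbb E\|x'-x^+\|^2.$$

Hence $31e\le65\hat e+2\Delta$. Together with (4), this yields $\mathbb E\Psi(x^+)-\Psi^*\le97\Delta/496<\Delta/5$. ∎

### C. Proof of Lemma 3

Put $\theta=\rho^{-1/2}$. Starting from $x=v=x_0$, the method is

$$y=\frac{x+\theta v}{1+\theta},\qquad x^+=y-\frac g\beta,\qquad v^+=(1-\theta)v+\theta y-\frac g{\theta\beta}.$$

When $g=\nabla f(y)$, the potential $\mathcal V=f(x)-f^*+\frac{\theta^2\beta}2\|v-x^*\|^2$ satisfies $\mathcal V^+\le(1-\theta)\mathcal V$ [24].

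An error $e$ in $g$ changes $\sqrt{\mathcal V^+}$ by at most $\|e\|/\sqrt\beta$. Moreover, $\|\nabla f(y)\|\le\beta\|y-x^*\|\le\sqrt{2\beta\mathcal V}/\theta$. Therefore

$$\sqrt{\mathcal V^+}\le(1-\theta/2+\sqrt2\,\theta/6)\sqrt{\mathcal V}\le(1-\theta/4)\sqrt{\mathcal V}.$$

The claim follows from $\mathcal V_0\le\beta\|x_0-x^*\|^2$ and strong convexity. ∎

### D. Proof of Lemma 4

Call the transcript with answers $P(y)+\sigma(y)Z$ ideal. For fixed $\omega$, couple the two transcripts until their first disagreement. Their distance is at most the sum, over queries, of the distances between the two answer distributions, averaged over the *ideal* query points.

The ideal points are independent of $\omega$, so the hypothesis applies to them when we average over $\omega$. Two Gaussians with covariance $\sigma^2I$ and means within $\gamma\sigma$ have distance at most $\gamma$. Each query therefore contributes at most $\gamma+\gamma'$. ∎

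### E. Proof of Proposition 1

For the analysis, set $g_T=\nabla\mathcal F(x_T)$. Write $\delta_t=\mathcal F(x_t)-\mathcal F^*$, $e_t=g_t-\nabla\mathcal F(x_t)$, and

$$B(s,t)=\mathcal F(x_s)-\mathcal F(x_t)-\langle\nabla\mathcal F(x_t),x_s-x_t\rangle,\qquad\mathcal B=\sum_{s,t}w_{st}\,\mathbb EB(s,t).$$

*Convexity.* Step 2 of the algorithm gives

$$\delta_t+\sum_sw_{st}\big(\delta_t-\delta_s+B(s,t)\big)\le\langle\nabla\mathcal F(x_t),z_t-x^*\rangle.$$

Sum over $t$. The terms $\delta_t+w_{t-1,t}(\delta_t-\delta_{t-1})$ telescope to $2T\delta_T-T\delta_0$. Each of the other $J$ scales contributes $(T/J)(\delta_T-\delta_0)$. Thus

$$3T\,\mathbb E\delta_T-2T\delta_0+\mathcal B\le\sum_{t=1}^T\mathbb E\langle g_t-e_t,\ x_0-x^*-\eta u_t\rangle.\tag{5}$$

*Noise.* Let $\xi_0=e_0$ and $\xi_t=e_t-e_{p(t)}$ for $1\le t<T$. These are martingale differences. By (3), $h(t)^2\mathbb E\|\xi_t\|^2\le2L\,\mathbb EB(p(t),t)$ for $t\ge1$. Since $w_{p(t),t}\ge T/J$,

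$$\mathcal N:=\sum_{t=0}^{T-1}h(t)^2\,\mathbb E\|\xi_t\|^2\le T^2v+2LJ\mathcal B/T.\tag{6}$$

For $t<T$, the error $e_t$ is the sum of $\xi_r$ over the ancestors $r\in\{t,p(t),\dots,0\}$. These are exactly the $r$ with $r\le t<r+h(r)$. Also,

$$\sum_{r\le t<r+h(r)}h(t)^2\le\tfrac32h(r)^2.$$

Orthogonality of the $\xi_r$ now gives

$$\sum_{t<T}\mathbb E\|e_t\|^2\le\mathcal N,\qquad\sum_{t<T}h(t)^2\,\mathbb E\|e_t\|^2\le2\mathcal N.\tag{7}$$

Using (3) and $w_{t-1,t}\ge T$, we also obtain

$$\sum_{t=1}^T\mathbb E\|g_t-g_{t-1}\|^2\le6L\mathcal B/T+6\mathcal N.\tag{8}$$

*Momentum.* Let $\mathcal I$ range over the dyadic blocks $(k2^i,(k+1)2^i]\subseteq(0,T]$ with $i\ge1$. Expanding squares gives

$$\sum_{t=1}^T\langle g_t,u_t\rangle=\frac12\sum_{\mathcal I}\Big\|\sum_{t\in\mathcal I}g_t\Big\|^2+\frac J2\sum_{t=0}^{T-1}\|g_t\|^2-\frac J2\sum_{t=1}^T\|g_t-g_{t-1}\|^2.$$

Put $Y_s=\sum_{p(s)<t\le s}g_t$. For even $s$ these are sums over distinct blocks, and for odd $s$ we have $Y_s=g_s$. Hence

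$$\sum_t\langle g_t,u_t\rangle\ge\tfrac12\|Y_T\|^2+\mathcal G-\tfrac J2\sum_t\|g_t-g_{t-1}\|^2,\tag{9}$$

where $\mathcal G=\frac14\sum_{s=1}^{T-1}\|Y_s\|^2+\frac J4\sum_{t=0}^{T-1}\|g_t\|^2$.

*Correlation between noise and momentum.* The binary expansion of $t-1$ gives

$$u_t=Jg_{t-1}+\sum_{s\ge1:\ s<t\le s+h(s)}(J-\log h(s))\,Y_s.$$

For $t>s$, the conditional mean of $e_t$ given steps $0,\dots,s$ is a sum of some of the terms $\xi_r$ that make up $e_s$. Its second moment is therefore at most $\mathbb E\|e_s\|^2$. Each $Y_s$ is known at step $s$ and occurs for $h(s)$ values of $t$. By Cauchy–Schwarz, Young's inequality and (7),

$$\begin{aligned}\sum_t\mathbb E\langle e_t,u_t\rangle&\le J\sum_t\mathbb E\langle e_t,g_{t-1}\rangle+J\sum_{s=1}^{T-1}h(s)\sqrt{\mathbb E\|Y_s\|^2\,\mathbb E\|e_s\|^2}\\&\le\mathbb E\mathcal G+(J+2J^2)\mathcal N.\end{aligned}\tag{10}$$

*Conclusion.* Insert (8)–(10) in (5). Use $\mathbb Ee_t=0$ and $\langle Y_T,x_0-x^*\rangle\le\frac\eta2\|Y_T\|^2+\frac1{2\eta}\|x_0-x^*\|^2$, and then apply (6). The result is

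$$3T\,\mathbb E\delta_T-2T\delta_0+\mathcal B\le\frac{\|x_0-x^*\|^2}{2\eta}+6\eta J^2T^2v+\frac{15\eta J^3L}T\mathcal B.$$

The terms in $\mathcal B$ cancel by the choice of $\eta$. Dividing by $3T$ proves the claim. ∎

### F. Proof of Theorem 1

If $T^2<60J^3$, output $0$. Otherwise set $L=UT/(RJ^{3/2})$ and $\nu=30J^3L/T^2\le L/2$. Replace each loss by

$$\tilde\ell(x)=\min_y\{\ell(y)+\tfrac L4\|x-y\|^2\}+\tfrac\nu2\|x\|^2.$$

This function is $L$-smooth and $\nu$-strongly convex, and its gradient costs one proximal call. Its mean satisfies $\mathcal F-U^2/L\le\tilde{\mathcal F}\le\mathcal F+\frac\nu2\|\cdot\|^2$.

Run Algorithm 1 on these losses $8J$ times, starting from $0$ and restarting at the previous output. Compute each $g_0$ from $T^2$ fresh losses, so that $v\le U^2/T^2$. At most $12JT^2$ losses are used.

By Proposition 1, each run takes an expected gap $\delta$ to at most $\frac56\delta+U^2/(7L)$. The initial gap is at most $U^2/(2\nu)\le U^2T^2/L$, and $(5/6)^{8J}\le T^{-2}$. The final gap is thus at most $2U^2/L$. The excess risk is at most

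$$3U^2/L+\nu R^2/2=18URJ^{3/2}/T.$$

To implement the runs, consume the slots in the order of Lemma 1. The state consists of $O(J)$ vectors and is kept by the owner of the last slot used. That agent sends the query points to the next batch, collects the sum, and forwards the state. This takes $O(J)$ times the diameter of the corresponding arc.

For a random starting slot, step $t$ costs $O(J\Lambda_{\max}h(t)/\sqrt m)$ rounds in expectation. Since $\sum_{t<T}h(t)=O(JT)$, one run costs $O(J^2T\Lambda_{\max}/\sqrt m)$. The cost does not depend on the data, so we can fix a starting slot whose total cost is at most the mean. ∎

### G. Proof of Theorem 2

**Part (a).** *Parameters.* Let $K=\lceil C_1\Gamma^2\rceil$ for a large constant $C_1$, and let $B=\lceil2Kn^{1/H}\rceil$. Set $\lambda_0=\nu$ and, for $1\le i\le H$,

$$s_i=B^{H-i}\max\{16,\lfloor m/K^H\rfloor\},\qquad\lambda_i=\max\{\nu,16L/s_i\}.$$

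Put $\bar L=(H+1)L$ and $\bar\kappa=\bar L/\nu$. Every objective in the recursion is $\bar L$-smooth, and those at depth $i$ are $\lambda_i$-strongly convex. Define $\gamma$ and $\sigma$ by

$$\gamma^4=36d\bar\kappa^42^{-K},\qquad\sigma(y)=\frac{\|\nabla\Phi(y)\|}{6\bar\kappa\bar L}\sqrt{\frac\gamma d}.$$

A call at depth $i$ *succeeds* if it reduces the distance to its minimizer by the factor $\theta_i$. Here $\theta_0=\sqrt{\epsilon/\kappa}$, and $\theta_i=1/(10\sqrt{\bar\kappa})$ for $i\ge1$. Success at depth $0$ gives an $\epsilon$-solution.

For $i<H$, the envelope has the same minimizer as $\Phi$ and condition number at most $2\lambda_{i+1}/\lambda_i\le\bar\kappa$. We use the number $I_i$ of steps prescribed by Lemma 3. It is $O(\Gamma\sqrt{\lambda_{i+1}/\lambda_i})$, with an extra factor $\log(2/\epsilon)$ when $i=0$. The total number of gradient requests at depth $i$ is

$$n_i=K^iI_0\cdots I_i\le(CK\Gamma)^{i+1}\sqrt{\lambda_{i+1}/\nu}\,\log(2/\epsilon).\tag{11}$$

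*Use of the random partition.* The map from indices to slots depends on the tree. Its composition with the uniform assignment of losses to slots is nevertheless a uniform permutation, independent of the tree. Condition on this permutation. Each index then denotes a fixed loss, and the tree keeps its original distribution.

*Correctness.* Let $\delta_i$ bound the failure probability of a depth-$i$ call with fixed list and fixed arguments. The probability is over the subtree below that list and the Gaussian vectors. At depth $H$ the gradients are exact, so $\delta_H=0$.

Let $i<H$ and fix a request $y$ with $\nabla\Phi(y)\ne0$. Let $P(y)$ minimize $\Psi=F_S+q'$, and let $\Delta_k$ be the gap of $\Psi$ after the $k$-th child is used. The children and their subtrees are independent. Lemma 2 therefore applies at every step, and each recursive call fails with probability at most $\delta_{i+1}$.

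Let $\Delta^+$ be the gap after an exact step. If the call succeeds, the Lipschitz bound on $\sqrt{\Psi-\Psi^*}$ gives

$$\sqrt{\Delta_{k+1}}\le\sqrt{\Delta^+}+\tfrac1{10}\big(\sqrt{\Delta^+}+\sqrt{\Delta_k}\big).$$

Let $\mathcal E$ be the event that all $K$ calls succeed. Since $(1.1/\sqrt5+0.1)^2<1/2$, we have $\mathbb E[\Delta_K1_{\mathcal E}]\le2^{-K}\Delta_0$. The final point $x$ thus satisfies

$$\mathbb E\big[\|x-P(y)\|^21_{\mathcal E}\big]\le2^{-K}\|\nabla\Phi(y)\|^2/\nu^2.\tag{12}$$

By Markov's inequality, $\Pr\{\|x-P(y)\|>\gamma\sigma(y)\}\le K\delta_{i+1}+\gamma$.

Lemma 4 now lets us replace $x+\sigma(y)Z$ by $P(y)+\sigma(y)Z$ in all $I_i$ requests. The true gradient of the envelope is $\lambda_{i+1}(y-P(y))$, and $\|\nabla\Phi(y)\|\le\bar L\|y-P(y)\|$. An ideal answer therefore has relative error at most $1/(6\bar\kappa)$ unless $\|Z\|^2>d/\gamma$. That event has probability at most $\gamma$. By Lemma 3,

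$$\delta_i\le I_i(K\delta_{i+1}+3\gamma),\qquad\text{so}\qquad\delta_0\le3\gamma\sum_{i<H}n_i.$$

Since $H\le\Gamma$, (11) gives $\log\sum_in_i=O(\Gamma\log K)$. On the other hand, $\log(1/\gamma)=K/4-O(\Gamma)$. Hence $\delta_0\le\delta$ for large $C_1$.

*Rounds.* Let $\varrho_i$ be the largest distance from $o$ to a slot of $W_i$. It is zero if $|W_i|\le m$, and it is always at most $\min\{D,\Lambda_{\min}\sqrt{2|W_i|/m}\}$. For $i<H$ we have $|W_i|\le K^iBs_{i+1}$, where the case $i=0$ uses $Bs_1\ge N$. Thus

$$\varrho_i\sqrt{\lambda_{i+1}/\nu}\le D+\Lambda_{\min}\sqrt{32K^iB\kappa/m}.\tag{13}$$

A request at depth $i$ costs $O(K\varrho_i)$ rounds, apart from its recursive calls. If $s_H>16$, then $|W_H|\le m$ and calls at depth $H$ are local. If $s_H=16$, then $\lambda_H=L$, and each such call costs $O(\sqrt H\,\Gamma\varrho_{H-1})$ rounds. Summing with (11) and (13) proves (a).

**Part (b).** Use the same outer iteration with $H=1$ and $\lambda_1=\max\{\nu,C_2K\Gamma^3L/N\}$.

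If $\lambda_1>L$, then $N\le\Gamma^{O(1)}$. In that case Nesterov's method with exact gradients suffices, because (2) gives $D\sqrt\kappa\le2\Lambda_{\min}\sqrt N\sqrt{\kappa/m}$.

Otherwise, replace step 2 by $4K$ successive runs of Algorithm 1 on the $2L$-smooth losses $\ell+q'$. Use exact anchor gradients $g_0$, and take the batches from the additional draws. Let $T=2^J\ge2$ be the least power of two with $T^2\ge60J^3L/\lambda_1$. Then $J=O(\Gamma)$ and $T^2=O(\Gamma^3L/\lambda_1)$. For large $C_2$, one request uses at most $6KT^2\le N$ draws.

By Proposition 1, four runs halve the expected gap. So (12) holds, with no failure event. The correctness argument of part (a) then applies with $\omega$ equal to the additional draws.

As in Appendix F, a request costs $O(K(D+J^2T\Lambda_{\max}/\sqrt m))$ rounds. Multiply by $I_0$ and use $D\sqrt{\kappa/N}\le2\Lambda_{\min}\sqrt{\kappa/m}$. ∎

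### H. Proof of Theorem 3

*Step 1: Chains.* Take $q_1,\dots,q_M\ge1$, and put $q_{M+1}=0$ and $S=\sum_tq_t$. For uniformly random orthonormal vectors $u_1,\dots,u_M$, define

$$y_0=1,\qquad y_t(x)=\frac{\langle u_t,x\rangle}{\sqrt{q_t+q_{t+1}}},\qquad s_t(x)=\frac{S(y_{t-1}-y_t)}{q_t}.$$

Let $\varphi(s)$ equal $0$ for $s\le0$, $s^2/2$ on $[0,1]$, and $s-1/2$ for $s\ge1$. Let $\psi(x)=\tau\sqrt{1+\|x\|^2}$, where $\tau=(NS)^{-C_0}$ for a large constant $C_0$. *Link $t$* is the function

$$\frac{q_t^3}S\big[\varphi(s_t(x)-\psi(x))+\psi(x)\big].$$

It is convex, because $\varphi(s-\psi)+\psi$ is jointly convex and nondecreasing in $\psi$.

An instance has at most $N^2/2$ such chains, with the same $S$, on mutually orthogonal vectors. Each loss is $\frac\nu2\|x\|^2$ plus a selection of links, where $\nu=1/(32S)$.

For a unit direction, let $\Delta_t$ be the derivative of $y_{t-1}-y_t$. Then $\sum_tq_t\Delta_t^2\le2$, also when summed over all chains. It follows that every loss has curvature at most $4S+3\tau N^2S^2+\nu\le5S$. The condition number is at most $160S^2$.

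Suppose each link $t$ belongs to at least $N/(2q_t^2)$ losses. We claim that

$$y_M(x)\le\psi(x)\text{ for some chain}\quad\Longrightarrow\quad F(x)-F^*>1/40.\tag{14}$$

For that chain, Jensen's inequality gives

$$\sum_t\frac{q_t}S\big[\varphi(s_t-\psi)+\psi\big]\ge\varphi(1-2\psi)+\psi\ge\frac18.\tag{15}$$

Its links therefore contribute at least $1/16$ to $F(x)$.

Let $F_0\le F$ be the objective with $\tau=0$. It separates over the chains. Setting all $y_t=1$ costs squared norm at most $2S$ per chain, so each chain's part of $F_0$ has minimum at most $\nu S=1/32$. Thus $F(x)\ge F_0^*+1/32$. The minimizer of $F_0$ has squared norm at most $N^2S$, so $F^*\le F_0^*+1/200$ for large $C_0$. This proves (14).

*Step 2: Information must follow a route.* Fix the algorithm's random bits and the links held by each agent. A *route* for a chain is a sequence $v_1,\dots,v_M$ in which $v_t$ holds link $t$. Its length is $\sum_{t\ge2}\mathrm{dist}(v_{t-1},v_t)$.

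We claim that if the number of rounds is less than the length of every route of some chain, then all outputs satisfy $y_M\le\psi$ for that chain with probability at least $19/20$.

For each chain, put $a_0=0$ and

$$a_t(v)=\min\{a_{t-1}(w)+\mathrm{dist}(w,v):w\text{ holds link }t\}.$$

Call $u_t$ *known* to $v$ after $r$ rounds if $a_t(v)\le r$. The functions $a_t$ are $1$-Lipschitz on $G$ and nondecreasing in $t$. If $v$ holds link $t$, then $a_t(v)=a_{t-1}(v)$. So the vectors of a link held by $v$ are either all known or all unknown.

Consider an auxiliary execution whose oracles omit the $\varphi$ terms of unknown links. By induction on the round, each agent's state depends only on the vectors known to it. Given these, each unknown vector is uniform on the unit sphere of their orthogonal complement.

By concentration on the sphere and a union bound, the following holds with probability at least $19/20$. Every query, returned proximal point and output $x$ satisfies

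$$|\langle u,x\rangle|\le\tau\|x\|/(2S)$$

for all $u$ unknown to the agent at that time. It suffices that $d\ge(NS)^C\log(2Q)$.

At these points, every omitted term has $s_t\le\psi$, so its value and gradient vanish. All oracle answers, including proximal points, are therefore correct for the true losses. The two executions coincide, and the claim follows.

*Step 3: A chain with links at every density.* Let $J\ge1$ satisfy $4^J\le n$, and let $P$ be a positive multiple of $2^{J-1}$. Put $b=\lceil4\ln(40nP)\rceil$ and

$$\Lambda_J=\min_v\max_{1\le j\le J}r_{4^j}(v)/2^j.$$

Build one chain from $P$ consecutive periods. For each $1\le j\le J$ with $2^{j-1}\mid k$, period $k$ contains a block of $b$ links with $q_t=2^j\sqrt m$. There are at most $2P$ blocks, and $S=2PJb\sqrt m$. Each loss contains each link $t$ independently with probability $q_t^{-2}$.

Fewer than $4^j$ agents are at distance less than $r_{4^j}(v)$ from $v$. Together they hold a given link of scale $j$ with probability at most $1-(3/4)^4<3/4$. By a union bound, with probability at least $19/20$, each such set of agents misses a link in every block of scale $j$. Assume this event, and take any route.

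In a given period, let $v$ be an agent visited by the route. Choose $j$ with $r_{4^j}(v)\ge\Lambda_J2^j$. The dyadic interval of $2^{j-1}$ periods containing the given period includes a block of scale $j$. The part of the route in this interval therefore has length at least $\Lambda_J2^j$.

Select one such interval for each period. The maximal selected intervals partition the $P$ periods. Hence

$$\text{every route has length at least }2\Lambda_JP.\tag{16}$$

*Step 4: Proof of (a).* Let $\mathcal T$ be the number of rounds and $\Gamma_0=\log(n\kappa)$. We use three random instances. In each, too few rounds lead to failure with probability at least $1/2$. Averaging then gives a fixed list of losses on which the algorithm fails under Assumption 1.

First, take $\ell_a=\frac12\|x-\varsigma_ae_a\|^2$, with coordinate vectors $e_a$ and independent random signs $\varsigma_a$. If $\mathcal T<D$, some agent's output is independent of a sign stored at distance $D$. With probability at least $1/2$, its relative gap is at least $1/N$. So $\mathcal T\ge D$.

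Second, let $M=\lfloor\sqrt{\kappa/(160N)}\rfloor$ and suppose $M\ge2$. Give each pair of losses its own chain with all $q_t=\sqrt N$. One loss holds the odd links and the other holds the even links. Some pair is stored at distance $D$, and $F(0)\le N^2$. By (14) and Step 2, $\mathcal T\ge(M-1)D$. Together with the first instance, this gives

$$\mathcal T\ge cD\big(1+\sqrt{\kappa/N}\big).\tag{17}$$

Third, fix a small constant $c_1$. Let $P\ge1$ be the largest power of two not exceeding $c_1\sqrt{\kappa/m}/\Gamma_0^2$. Let $J\ge1$ be the largest integer with $2^J\le\min\{2P,c_1\sqrt{n/\Gamma_0}\}$. If no such $P$ or $J$ exists, then $\sqrt{\kappa/m}=O(\Gamma_0^2)$ or $n=O(\Gamma_0)$. In either case, (17) and $\Lambda_{\min}\le D$ prove the theorem.

Otherwise use Step 3. For small $c_1$, we have $160S^2\le\kappa$ and $N/q_t^2\ge8\ln(20M)$. By Chernoff's bound, the hypothesis of (14) holds with probability at least $19/20$. Again $F(0)\le N^2$. The losses are exchangeable, so random reassignment does not change their law. Step 2 and (16) give $\mathcal T\ge2\Lambda_JP$.

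Finally, rounding $k$ up to a power of four in Definition 1 shows that $\Lambda_{\min}\le\max\{2\Lambda_J,D/2^J\}$. Therefore

$$\Lambda_{\min}\sqrt{\kappa/m}\le C\Gamma_0^2\big(\Lambda_JP+D+D\sqrt{\kappa/N}\big)\le C'\Gamma_0^2\,\mathcal T.$$

*Step 5: Proof of (b).* Use Step 3 with $J=1$ and without the quadratic term. Since $\Lambda_1\ge1/2$, (16) gives route length at least $P$.

By Cauchy–Schwarz and $\sum_tq_t\Delta_t^2\le2$, a loss has Lipschitz constant at most $(2\sum q_t^3)^{1/2}+\tau S^2$, where the sum is over its links. The second moment of this quantity is at most $5S$.

The point with all $y_t=1$ has squared norm at most $2S$ and risk at most $1/200$. With fewer than $P$ rounds, Step 2 and (15) give expected risk at least $0.9/8$. The expected excess risk thus exceeds $1/10$.

After rescaling to the constants $U$ and $R$, it exceeds $UR/(40S)$. Take $P$ to be the integer in the statement, assuming it is positive. For small $c$, we have $S=2Pb\sqrt m\le UR/(40\epsilon)$, so the excess risk exceeds $\epsilon$. ∎
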